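\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Free plates without tension]{An isoperimetric inequality for fundamental tones of free plates without tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that among all plane plates of a given area, with free edge and no applied tension, the disk alone has the highest fundamental tone. The result holds for every Poisson's ratio $\sigma$ with $1/4\le\sigma\le1/3$, a range that includes steel, iron and aluminum. No symmetry, convexity or simple connectivity is assumed.

Without tension, trial functions must be orthogonal to all affine functions, and this cannot be arranged by translation as in Weinberger's method. We use a six-parameter family of trial functions. Its energy is controlled by a new monotonicity lemma, an average over three rotations, and an exact formula for the distribution of a harmonic quadratic polynomial.
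\end{abstract}
\maketitle

\section{\bf Introduction}
Szeg\H o \cite{S} and Weinberger \cite{W} showed that the ball has the largest fundamental tone among free membranes of its volume. Chasman \cite{C1} proved the corresponding theorem for free plates under a positive tension $\tau$ and with Poisson's ratio zero, and later treated many nonzero Poisson's ratios \cite{C2}. There are now a quantitative version \cite{BCP} and a Robin version \cite{CL}. Inequalities for harmonic means of eigenvalues have been given recently for membranes \cite{HLT} and for plates under tension \cite{H}.

All of these results on plates require $\tau>0$. The classical free plate of Chladni and Kirchhoff has $\tau=0$. As $\tau\to0$, the eigenvalues estimated in the papers above tend to zero and their modes become rigid motions. So those inequalities say nothing about the lowest audible tone of such a plate. At zero tension the ball is known to be a critical shape for symmetric functions of the eigenvalues \cite{BP,B}, but we have not found a sharp upper bound in the literature. For the clamped plate, by comparison, the isoperimetric problem was solved in dimensions two and three in \cite{N,AB}, and proofs in higher dimensions appear in the recent preprints \cite{Su,DSZ}.

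Our goal is to prove the isoperimetric inequality for the classical free plate,
\[
\omega_1(\Omega)\le\omega_1(\Omega^*)\qquad\text{with equality only for disks,}
\]
when $1/4\le\sigma\le1/3$. The endpoints are the two values of Poisson's ratio for which Kirchhoff computed the tones of the disk; see \cite[Chapter X]{R}.

The difficulty is the following. As in \cite{W,C1}, we start from the two fundamental modes of the disk. Making both orthogonal to $1,x_1,x_2$ imposes six conditions, and translations supply only two parameters. Subtracting affine functions raises the Rayleigh quotient by an amount of the same order as the gain from rearrangement. For nearly circular plates with threefold symmetry, this loss is in fact larger than the gain. We must therefore deform the modes, and then estimate integrands that are no longer radial.

\section{\bf Formulating the problem}
Let $\Omega\subset\RR^2$ be a bounded Lipschitz domain, and let $\Omega^*$ be a disk of the same area. The fundamental tone is
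\begin{equation}\label{RQ}
\omega_1(\Omega)=\min\left\{\frac{\int_\Omega(1-\sigma)|D^2u|^2+\sigma(\Delta u)^2\,dx}{\int_\Omega u^2\,dx}\ :\ 0\ne u\in H^2(\Omega),\ u\perp1,x_1,x_2\right\}.
\end{equation}
It is the first nonzero eigenvalue of $\Delta\Delta u=\omega u$ under the natural boundary conditions. On the unit disk $\DD$ these conditions are \cite{C2}
\begin{equation}\label{BC}
(1-\sigma)u_{rr}+\sigma\Delta u=0,\qquad(\Delta u)_r+(1-\sigma)(u_r-u)_{\theta\theta}=0\qquad\text{at }r=1.
\end{equation}

We write $z=re^{i\theta}$, $t=r^2$ and $y=1/r$. Primes on radial functions denote derivatives in $t$. We use the measure $dm=dx/\pi=dt\,d\theta/2\pi$, so that $m(\DD)=1$. Put
\[
s=1-\sigma,\qquad\nu=\frac{16}{s}-8,\qquad n=\nu+4.
\]
For a complex-valued function $U$, let
\[
e(U)=4|\partial^2U|^2+4|\bar\partial^2U|^2+\nu|\partial\bar\partial U|^2,\qquad q^\ell(U)=e(U)-\ell|U|^2 .
\]
Then $s\,e(U)$ is the sum of the energy densities in \eqref{RQ} of the real and imaginary parts of $U$. Finally, let
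\[
\lambda=\omega_1(\DD)/s,\qquad Q(U)=\int_\Omega q^\lambda(U)\,dm.
\]
By \eqref{RQ},
\begin{equation}\label{key}
\text{if $\omega_1(\Omega)\ge\omega_1(\DD)$ and $U\perp1,z,\bar z$ in $L^2(\Omega)$, then $Q(U)\ge0$.}
\end{equation}

\section{\bf Main result}
\begin{thm}\label{main}
Let $1/4\le\sigma\le1/3$. Every bounded Lipschitz domain $\Omega\subset\RR^2$ satisfies
\[
\omega_1(\Omega)\le\omega_1(\Omega^*),\qquad\text{with equality if and only if $\Omega$ is a disk.}
\]
\end{thm}
For instance, when $\sigma=0.3$ the theorem gives $|\Omega|\sqrt{\omega_1(\Omega)}\le5.359\,\pi$.

The trial functions are translates of $u-cW-a$, with $a,c\in\CC$. Here $u$ extends the fundamental mode of the disk, and $W$ is a bent version of $\bar z$. The proof is arranged as follows.
\begin{itemize}
\item Sections \ref{disk} and \ref{trial} -- The fundamental mode of the disk, and the trial functions.
\item Sections \ref{mono} and \ref{three} -- The term $cW$ never increases the largest possible value of $Q$.
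\item Section \ref{const} -- Neither does the constant $a$, if it is not too large.
\item Section \ref{quad} -- For large $a$ or $c$, the trial function can be deformed into a quadratic polynomial with $Q<0$.
\item Section \ref{final} -- A degree argument gives a trial function orthogonal to the affine functions.
\end{itemize}

Several steps use elementary inequalities for explicit functions of one variable. These functions also depend on
\[
\kappa=12\sigma-3\in[0,1],\qquad\text{for which }\tfrac{40}3\le\nu\le16,\quad\tfrac{52}3\le n\le20,
\]
and the dependence is almost affine. We record affine approximations with error bounds, obtained by substituting the series \eqref{series} below. All other decimals are exact constants or one-sided bounds, unless they are listed as sample values.

\section{\bf The fundamental mode of the disk}\label{disk}
The function $z^2f(t)$, with $f=\sum f_jt^j$, solves $\Delta\Delta u=s\ell u$ when $16j(j^2-1)(j+2)f_j=s\ell f_{j-2}$ for $j\ge2$. With $\beta=s\ell/384$, this gives
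\begin{equation}\label{series}
f=1-\alpha t+\beta t^2-\frac{\alpha\beta}5t^3+\frac{\beta^2}{15}t^4-\frac{\alpha\beta^2}{175}t^5+\frac{\beta^3}{1050}t^6-\cdots.
\end{equation}
The conditions \eqref{BC} become
\begin{equation}\label{BC2}
\sum_jf_j\big(4j(j+2)-2s(j-1)\big)=0,\qquad\sum_jf_j\big(8j^2(j+2)-4s(2j+1)\big)=0.
\end{equation}

\begin{lemma}\label{disklem}(Fundamental mode) The fundamental modes of $\DD$ are spanned by the real and imaginary parts of $z^2f(t)$, with $\ell=\lambda$ and
\[
|\lambda-40.50-0.86\kappa|\le0.03,\qquad|\alpha-0.3061+0.0280\kappa|\le0.0004.
\]
In particular $40.47\le\lambda\le41.39$.
\end{lemma}
\begin{proof}
Each equation in \eqref{BC2} is linear in $\alpha$. Their solutions are
\begin{align*}
\alpha_1&=\frac{2s+(32-2s)\beta+(96-6s)\beta^2/15+\cdots}{12+(60-4s)\beta/5+(140-8s)\beta^2/175+\cdots},\\
\alpha_2&=\frac{-4s+(128-20s)\beta+(768-36s)\beta^2/15+\cdots}{24-12s+(360-28s)\beta/5+(1400-44s)\beta^2/175+\cdots}.
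\end{align*}
The difference $\alpha_1-\alpha_2$ exceeds $10^{-4}$ at $\ell=40.47+0.86\kappa$, and is less than $-10^{-4}$ at $\ell=40.53+0.86\kappa$. So there is an eigenvalue $s\ell$ with $\ell$ between these values, and $\alpha=\alpha_1$ lies in the stated range. (Sample values for $\sigma=\frac14,\frac3{10},\frac13$ are $\ell=40.497,\,41.016,\,41.361$ and $\alpha=0.30610,\,0.28945,\,0.27808$.)

We show that every other nonzero eigenvalue exceeds $49s$. It suffices to consider $v=F(r)e^{ij\theta}$ with $j\ge0$, orthogonal to the affine functions. We have
\[
e(v)\ge|D^2v|^2=2|D\partial v|^2+2|D\bar\partial v|^2,\qquad|Dv|^2=2|\partial v|^2+2|\bar\partial v|^2,
\]
and $\partial v,\bar\partial v$ have angular orders $j-1,j+1$. Now apply Poincar\'e's inequality twice. The lowest nonzero Neumann eigenvalues of the Laplacian on $\DD$ in orders $0,1,2$ and $\ge3$ exceed $14.6$, $3.38$, $9.3$ and $17.6$ respectively. The second one in order $1$ exceeds $28$. We obtain these lower bounds for $\int e(v)/\int|v|^2$.
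\begin{itemize}
\item If $j=0$, the bound is $3.38\cdot14.6>49$. If $j\ge3$, it is $9.3\cdot17.6$.
\item If $j=1$, subtract a multiple of $z$ so that $v=0$ on $\partial\DD$. This preserves the energy and does not decrease the norm. Now $\partial v$ has mean zero, and the first Dirichlet eigenvalue in order $1$ exceeds $14.6$. The bound is $9.3\cdot14.6$.
\item If $j=2$ and $\partial v$ is orthogonal to the first Neumann mode of order $1$, the bound is $17.6\cdot9.3$. So order $2$ contains at most one eigenvalue below $49s$.\qedhere
\end{itemize}
\end{proof}

\section{\bf Trial functions}\label{trial}
Let $\rho=tf(t)/f(1)$ for $t\le1$, so that $\rho(1)=1$. Put $p=\rho_r(1)$. By \eqref{BC}, $\rho_{rr}(1)=A:=\sigma(4-p)$. Extend $\rho$ by its quadratic Taylor polynomial in $r$:
\[
\rho=\tfrac12At+br-d\quad(t\ge1),\qquad b=p-A,\quad d=p-1-\tfrac12A .
\]
Lemma \ref{disklem} gives $p=1.5815+0.0512\kappa$ with error less than $0.0005$. Hence, with errors less than $0.002$,
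\[
A=0.6046+0.1845\kappa,\qquad b=0.9769-0.1333\kappa,\qquad d=0.2792-0.0411\kappa.
\]
Define
\[
u=\rho\,e^{2i\theta},\qquad W=w\,e^{-i\theta},\qquad w=\begin{cases}r(1.56-0.8t+0.2t^2),&t\le1,\\1-0.04y^4,&t\ge1.\end{cases}
\]
Both $u$ and $W$ are $C^2$ on the plane and have bounded second derivatives.

Let $P,R,L$ be the radial parts of $\partial^2u,\bar\partial^2u,\partial\bar\partial u$. Then
\[
P=(t\rho)'',\qquad R=t^2(\rho/t)'',\qquad L=t\rho''+\rho'-\rho/t .
\]
Let $P_w$ be the radial part of $\partial^2W$, and $L_w$ the common radial part of $\bar\partial^2W$ and $\partial\bar\partial W$. For $t\le1$,
\[
P_w=0.4r^3,\qquad L_w=r(1.2t-1.6).
\]
For $t\ge1$,
\begin{gather*}
P=A+\tfrac34by,\qquad R=\tfrac34by-2dy^2,\qquad L=-\tfrac34by+dy^2,\\
P_w=0.75y^2-0.35y^6,\qquad L_w=-0.25y^2-0.15y^6.
\end{gather*}

Put $\xi=ce^{-3i\theta}$. Up to factors of modulus one, $u-cW$ and its three second derivatives are
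\[
\rho-\xi w,\qquad P-\xi P_w,\qquad R-\xi L_w,\qquad L-\xi L_w .
\]
Therefore
\begin{equation}\label{qc}
q^\ell(u-cW)=G+2H\re\xi-|c|^2k,
\end{equation}
where
\begin{align*}
G&=e_u-\ell\rho^2,&e_u&=4P^2+4R^2+\nu L^2,\\
H&=\ell\rho w-e_{uw},&e_{uw}&=4PP_w+(4R+\nu L)L_w,\\
k&=\ell w^2-e_w,&e_w&=4P_w^2+nL_w^2 .
\end{align*}
We write $G^\ell$ when the dependence on $\ell$ matters, and put $g=-G'$. The first condition in \eqref{BC} says that $4P+4R+\nu L=0$ at $t=1$. The jump of $\rho'''$ enters $g$ with this factor, so $g$ is continuous. Since $u$ is an eigenfunction on $\DD$,
\begin{equation}\label{zero}
\int_0^1G^\lambda\,dt=0.
\end{equation}

A subscript $1$ on $G,g,H,k$ denotes the value at $t=1$. With errors less than $0.04$, these values are
\begin{equation}\label{table}
\begin{array}{c|cccc}
\ell&G_1&g_1&H_1&k_1\\\hline
32&-21.98+0.66\kappa&55.31+1.32\kappa&26.44-0.27\kappa&26.08-0.43\kappa\\
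50&-39.98+0.66\kappa&83.78+2.24\kappa&43.72-0.27\kappa&42.67-0.43\kappa
\end{array}
\end{equation}

\section{\bf A monotonicity lemma}\label{mono}
In this section only, $G,H,k$ are general functions.

\begin{lemma}\label{flow}(Monotonicity in $c$) Let $G\in C^1[0,\infty)$ with $g=-G'>0$. Let $H$ and $k$ be continuous, zero at $t=0$ and positive for $t>0$, with $G/H\to-\infty$ as $t\to\infty$. Suppose that $g,H,k$ and a function $\vartheta\ge0$ are smooth on $(0,1]$ and on $[1,\infty)$ separately, and that on each of these intervals
\begin{enumerate}
\item[(i)] $k'\ge0$ and $(H^2)'=g(k+\vartheta k')$,
\item[(ii)] $\vartheta k'g^2\le H^2g'$,
\item[(iii)] $\vartheta g(k+\vartheta k')\le H^2$,
\item[(iv)] $\vartheta'\le1$, and $k'/g$ is nonincreasing.
\end{enumerate}
Suppose also that neither $\vartheta$ nor $k'$ jumps upward at $t=1$. Then for every $\mu<G(0)$,
\[
F(c)=\int_\CC\big(G+2cH\cos3\theta-c^2k-\mu\big)_+\,dm
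\]
is nonincreasing for $c\ge0$.
\end{lemma}
\begin{proof}
Fix $c>0$. Let $\eta(t)$ be the number $(\mu-G+c^2k)/(2cH)$, truncated to $[-1,1]$. Put $\phi=\arccos\eta$ and $S=\sin\phi$. Then $\phi=\pi$ for small $t$ and $\phi=0$ for large $t$. Where $|\eta|<1$,
\begin{equation}\label{eta}
\eta'=\frac{g_c}{2cH}-\eta\frac{H'}H,\qquad\text{with }g_c=g+c^2k'.
\end{equation}
Integrating first in $\theta$, we find
\[
\pi\frac{dF}{dc}=\int_0^\infty(2HS-2ck\phi)\,dt.
\]

Put $J=H^2/g$ and $Z=Jg'/g$. The function $2cJ(\phi-S\eta)$ is absolutely continuous and vanishes at both ends of $(0,\infty)$. Since $(\phi-S\eta)'=-2S\eta'$, its derivative is
\[
2cJ'\phi-2HS\frac{g_c}g+2cZS\eta .
\]
We add this to the integrand. By (i), $k-J'=Z-\vartheta k'$, which is nonnegative by (ii). Using also $S\eta\le\phi$, we obtain
\begin{equation}\label{Fp}
\frac\pi{2c}\frac{dF}{dc}=\int_0^\infty\Big((J'-k)\phi+ZS\eta-\frac{cHk'}gS\Big)dt\le\int_0^\infty\Big(\vartheta k'S\eta-\frac{cHk'}gS\Big)dt.
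\end{equation}

Next put $T=2cH\vartheta k'/(3g_c)$. By \eqref{eta} and $(S^3)'=-3S\eta\eta'$,
\[
\vartheta k'S\eta=-(TS^3)'+T'S^3+\frac{2c\vartheta k'H'}{g_c}S\eta^2 .
\]
The function $T$ does not jump upward at $t=1$, so the first term has nonpositive integral. Conditions (i) and (iii) give $2\vartheta H'\le H$. By (iv), $k'/g_c$ is nonincreasing and $\vartheta'\le1$. Hence
\[
T'\le\frac{2c}3(\vartheta H'+\vartheta'H)\frac{k'}{g_c}\le\frac{cHk'}g,\qquad\frac{2c\vartheta k'H'}{g_c}\le\frac{cHk'}g .
\]
Since $S^2+\eta^2=1$, the right side of \eqref{Fp} is at most zero. As $F$ is continuous at $c=0$, the lemma follows.
\end{proof}

\section{\bf The threefold perturbation}\label{three}
We return to the functions in \eqref{qc}. The purpose of this section is to prove the following.

\begin{prop}\label{maj} Let $32\le\ell\le50$ and $c\in\CC$. For every bounded measurable set $E$,
\[
\int_Eq^\ell(u-cW)\,dm\le\int_0^{m(E)}G^\ell\,dt ,
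\]
with strict inequality if $c\neq0$ and $m(E)>0$. Moreover $g\ge g_1$ for $t\ge1$, and $g\ge g_1(1-0.52(1-t))$ for $t\le1$.
\end{prop}

All these statements are affine in $\ell$, so we assume $\ell=32$ or $\ell=50$. We construct functions $\tilde g,\tilde k,\tilde H,\vartheta$ that satisfy the hypotheses of Lemma \ref{flow}, together with
\begin{equation}\label{compare}
\tilde g\le g,\qquad\tilde k\le k,\qquad|H|<\tilde H\qquad(t>0).
\end{equation}
Take $(\gamma,j)=(0.42,0.016)$ if $\ell=32$, and $(\gamma,j)=(0.52,0.3)$ if $\ell=50$. For $t\le1$, define
\begin{gather*}
\tilde g=g_1(1-\gamma+\gamma t),\qquad\tilde k=k_1t\big(1+j(1-t)(2-t)\big),\\
K=\int_0^t\tilde k\,dt,\qquad\tilde H^2=\tilde gK,\qquad\vartheta=\frac{\tilde g'K}{\tilde g\,\tilde k'} .
\end{gather*}
For $t\ge1$, define
\[
\tilde g=g,\qquad\tilde k=k,\qquad\Gamma=C_1-G,\qquad\tilde H^2=C_2+k\Gamma,\qquad\vartheta=\Gamma/g,
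\]
where
\[
C_1=G_1+\tfrac15g_1,\qquad C_2=(0.3+\tfrac j4)g_1k_1\ge0.304\,g_1k_1 .
\]
Since $K(1)=(\frac12+\frac j4)k_1$, the functions $\tilde g,\tilde k,\tilde H$ are continuous. The identity in (i) holds on both intervals.

\begin{lemma}\label{inside}(Inside the disk) Conditions {\rm(i)--(iv)} and \eqref{compare} hold for $t\le1$.
\end{lemma}
\begin{proof}
\emph{Conditions} (i)--(iv). We have $\tilde k'>0\ge\tilde k''$, and (ii) is an equality. Put $\chi=\tilde g'/\tilde g$. We claim that
\begin{equation}\label{model}
\chi\tilde k\le0.75\,\tilde k',\qquad K\le0.575\,t\tilde k .
\end{equation}
For $\ell=32$ both are clear, because $\tilde k/(k_1t)\in[1,1.032]$ and $\tilde k'\ge0.984k_1$. For $\ell=50$ they reduce to
\[
0.576-0.856t+0.09t^2+0.195t^3\ge0,\qquad(1-t)(0.12-0.0975t)\ge0.
\]
The cubic decreases on $[0,1]$ to the value $0.005$, so \eqref{model} holds.

Since $\chi t\le0.52$, we get $\chi(\tilde k+\chi K)\le1.3\,\chi\tilde k\le\tilde k'$, which is (iii). Also $\vartheta\le0.432t$, and $|\tilde k''|/\tilde k'\le1.8(1-t)/(0.7+0.9(1-t)^2)$. Thus
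\[
\vartheta'\le\frac{\chi\tilde k}{\tilde k'}+\vartheta\frac{|\tilde k''|}{\tilde k'}\le0.75+0.23<1,
\]
which gives (iv).

\emph{The function $k$.} Direct calculation gives
\[
\frac{k/t-k_1}{1-t}=\ell(1.512-0.984t+0.28t^2-0.04t^3)-n(2.4-1.44t)+0.64(1+t).
\]
Use $n\le20$ and subtract $jk_1(2-t)$. The result is at least $0.18-1.64t+7.68t^2$ when $\ell=32$, and at least $2.6-6.94t+12t^2$ when $\ell=50$. Both quadratics are positive, so $\tilde k\le k$.

\emph{The function $g$.} With error less than $0.4$, the quotient $(g_1-g)/(1-t)$ equals
\begin{align*}
\ell=32:\quad&5.57+8.30\kappa+(32.40-5.53\kappa)t-(25.50-2.78\kappa)t^2\\&\qquad+(4.18-0.67\kappa)t^3-(0.68-0.11\kappa)t^4,\\
\ell=50:\quad&34.04+9.22\kappa-(0.08+1.34\kappa)t-(2.01+0.88\kappa)t^2\\&\qquad-(3.04-0.89\kappa)t^3+(0.96-0.28\kappa)t^4.
\end{align*}
The quotient is therefore at most $17.5+5.6\kappa$ and $34.5+9.3\kappa$ respectively. By \eqref{table}, both bounds are less than $\gamma g_1$. So $\tilde g\le g$.

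\emph{The function $H$.} Write $H=H_1t^{3/2}(1+(1-t)\Theta)$. With error less than $0.005$, the function $\Theta$ equals
\begin{align*}
\ell=32:\quad&0.335-0.108\kappa-(0.095-0.072\kappa)t+(0.104-0.015\kappa)t^2-0.020t^3,\\
\ell=50:\quad&0.643-0.086\kappa-(0.301-0.060\kappa)t+(0.124-0.017\kappa)t^2-0.022t^3.
\end{align*}
These cubics are convex on $[0,1]$. Hence $0<\Theta\le0.34$ in the first case, and $0<\Theta\le0.65-0.2t$ in the second. By \eqref{table}, $H_1^2/(g_1k_1)$ is at most $0.49$ and $0.54$ respectively. Also
\[
\tilde H^2=g_1k_1t^2(1-\gamma+\gamma t)\Big(\tfrac12+j(1-\tfrac t2)^2\Big).
\]
For $\ell=32$, the inequality $H<\tilde H$ follows from
\[
t(1.34-0.34t)^2\le1.005(0.58+0.42t),\qquad0.49\cdot1.005<0.504.
\]
For $\ell=50$, it follows from
\[
t(1.65-0.85t+0.2t^2)^2\le0.697+0.3375t<\frac{(0.48+0.52t)(0.8-0.3t+0.075t^2)}{0.54}.
\]
Here the left side is concave, and the line lies above its tangent at $t=3/4$. The right side exceeds the line by at least $0.014$.
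\end{proof}

\begin{lemma}\label{outside}(Outside the disk) Conditions {\rm(i)--(iv)} and \eqref{compare} hold for $t\ge1$. Neither $\vartheta$ nor $\tilde k'$ jumps upward at $t=1$.
\end{lemma}
\begin{proof}
\emph{Bounds on $k$ and $g$.} We have $k=\ell-K_0y^4+K_1y^8-K_2y^{12}$, with
\[
K_0=0.08\ell+2.25+\tfrac n{16},\qquad K_1=0.0016\ell+2.1-0.075n,\qquad K_2=0.49+0.0225n.
\]
So $0.65\le K_1\le0.88\le K_2\le0.94$. It follows that
\begin{equation}\label{kout}
0<k'\le0.6k_1y^6,\qquad k''<0,\qquad\ell-k\ge(K_0-0.22)y^4 .
\end{equation}
Next,
\begin{align*}
(\rho^2)''&=\tfrac12A^2+\tfrac34Aby+\tfrac12bdy^3,\\
e_u''&=\tfrac92Aby^5+\tfrac98(8+\nu)b^2y^6-\tfrac{45}8(8+\nu)bdy^7+6(16+\nu)d^2y^8 .
\end{align*}
These satisfy $0.18+0.44y+0.09y^3\le(\rho^2)''\le0.32+0.6y$ and $0\le e_u''\le6.7y^4$. Hence
\[
\tfrac12\ell y\le g'\le\ell(0.32+0.6y).
\]
By \eqref{table}, $\ell/0.6\le g_1\le1.78\ell$. With $x=t-1$, integration gives
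\begin{equation}\label{gout}
g_1\le g\le g_1(0.08+0.72r+0.2t)\le g_1(1+0.56x).
\end{equation}

\emph{Condition} (iv) \emph{and the junction.} We have $\vartheta'=1-\Gamma g'/g^2\le1$, and $k'/g$ decreases. At $t=1$, the function $\vartheta$ drops from $\gamma(\frac12+\frac j4)/(1-j)>0.21$ to $0.2$. The function $\tilde k'$ drops from $(1-j)k_1$ to at most $0.6k_1$.

\emph{Condition} (iii) says that $\Gamma^2k'/g\le C_2$. Since $g$ increases, $\Gamma\le g\,(t-0.8)$. By \eqref{kout} and \eqref{gout},
\[
\frac{\Gamma^2k'}g\le0.6g_1k_1(0.2+0.72y+0.08y^2)(1-0.8y^2)^2\le0.6\cdot0.39\,g_1k_1<C_2.
\]

\emph{Condition} (ii) says that $k'g/g'\le k+C_2/\Gamma$. The left side is at most
\[
2.136\,k_1(1+0.56x)(1+x)^{-5/2}.
\]
This bound is convex and decreasing in $x$. It is less than $k_1$ for $x\ge\frac12$, and less than $k_1(2.14-2.28x)$ for $x\le\frac12$. For $x\le\frac12$ we also have $\Gamma\le g_1(0.2+1.14x)$. Since $k\ge k_1$ and $(1.14-2.28x)(0.2+1.14x)<0.3$, condition (ii) follows.

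\emph{The function $H$.} Put $X_1=wP-\rho P_w$, $X_2=wR-\rho L_w$ and $X_3=wL-\rho L_w$. Expanding, and then using the Cauchy--Schwarz inequality $e_{uw}^2\le e_ue_w$, we find
\[
H^2+kG=\ell\mathcal E-(e_ue_w-e_{uw}^2)\le\ell\mathcal E,\qquad\text{where }\mathcal E=4X_1^2+4X_2^2+\nu X_3^2.
\]
Since $\tilde H^2+kG=C_2+C_1k$, it suffices to prove $\ell\mathcal E<C_2+C_1k$. With $\varphi=\rho/t=\frac12A+by-dy^2$, we have
\begin{align*}
X_1&=\tfrac58A+\tfrac34dy^2+y^4(0.35\varphi-0.04P),\\
X_2&=\tfrac18A+by-\tfrac94dy^2+y^4(0.15\varphi-0.04R),\\
X_3&=\tfrac18A-\tfrac12by+\tfrac34dy^2+y^4(0.15\varphi-0.04L).
\end{align*}
For $0\le y\le1$, these polynomials satisfy
\begin{gather*}
0\le X_1\le0.38+0.115\kappa+(0.21-0.03\kappa)y^2+0.3y^4,\\
0\le X_2\le0.57,\qquad\nu X_3^2\le0.35-0.3y^4 .
\end{gather*}
The first bound gives $4X_1^2\le0.9+0.7\kappa+2.3y^4$. Thus $\mathcal E\le2.55+0.7\kappa+2y^4$. On the other hand $C_1<0$, and \eqref{table} and \eqref{kout} give
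\[
\frac{C_2+C_1k}\ell=\Big(C_1+\frac{C_2}\ell\Big)+\frac{|C_1|}\ell(\ell-k)\ge\begin{cases}2.7+\kappa+(1.9-0.17\kappa)y^4,&\ell=32,\\3.4+\kappa+3y^4,&\ell=50.\end{cases}
\]
In both cases this exceeds $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maj}]
The bounds on $g$ are contained in Lemmas \ref{inside} and \ref{outside}. After a rotation we may take $c\ge0$ in \eqref{qc}. Let $M=m(E)>0$ and $\mu=G(M)$, and put $\tilde G(t)=\mu-\int_M^t\tilde g$. The functions $\tilde G,\tilde H,\tilde k$ satisfy the hypotheses of Lemma \ref{flow}. The condition at infinity holds because $\tilde G$ has order $-t^2$ and $\tilde H$ has order $t$.

The numbers $G-\mu$ and $\tilde G-\mu$ have the same sign, and $|\tilde G-\mu|\le|G-\mu|$. So for every real $X$,
\[
(G-\mu+X)_+-(G-\mu)_+\le(\tilde G-\mu+X)_+-(\tilde G-\mu)_+ .
\]
Take $X=2cH\cos3\theta-c^2k$ and integrate. The integral over $\theta$ of the right side does not decrease when we replace $k$ by $\tilde k$, or $H$ by $\tilde H$. If $c>0$, the second replacement increases it strictly near a point where $\tilde G-\mu-c^2\tilde k$ changes sign. Lemma \ref{flow} now gives
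\[
\int_\CC\big(q^\ell(u-cW)-\mu\big)_+dm\le\int_\CC(G-\mu)_+\,dm=\int_0^MG\,dt-\mu M,
\]
with strict inequality for $c>0$. The left side is at least $\int_Eq^\ell(u-cW)\,dm-\mu M$.
\end{proof}

\section{\bf The constant term}\label{const}
From now on, assume $m(\Omega)=1$.

\begin{prop}\label{aprop}(Using the trial functions) Let $|a|\le0.3096$ and $c\in\CC$. Then $Q(u-cW-a)\le0$. Equality holds only if $a=c=0$ and $\Omega=\DD$ up to a null set.
\end{prop}
\begin{proof}
If $a=0$, apply Proposition \ref{maj} and \eqref{zero}. The equality statement for $a=c=0$ holds because $G^\lambda$ is strictly decreasing.

Suppose $a\ne0$. Write $U_c=u-cW$ and $\zeta=e^{2\pi i/3}$, so that $U_c(\zeta z)=\zeta^2U_c(z)$. For $i=1,2,3$, let $E_i$ be the set of $z$ for which at least $i$ of the points $z,\zeta z,\zeta^2z$ lie in $\Omega$. The measures $M_i=m(E_i)$ satisfy $M_1+M_2+M_3=3$ and $M_1\ge1\ge M_3$.

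The function $q^\lambda(U_c)$ is invariant under rotation by $\zeta$. A sum of one or two distinct cube roots of unity has modulus one, and the sum of all three is zero. So averaging over the three rotations gives
\[
3Q(U_c-a)\le\sum_{i=1}^3\int_{E_i}q^\lambda(U_c)\,dm+2\lambda|a|\int_{E_1\setminus E_3}|U_c|\,dm-3\lambda|a|^2 .
\]

Use $2|a||U_c|\le\varepsilon|U_c|^2+|a|^2/\varepsilon$, with $\varepsilon=0.67|a|<0.2075$. This replaces $\lambda$ by $\ell_1=\lambda(1-\varepsilon)$ on $E_1$, and by $\ell_3=\lambda(1+\varepsilon)$ on $E_3$. Put $\ell_2=\lambda$. All three numbers $\ell_i$ lie in $[32,50]$, so Proposition \ref{maj} gives
\[
3Q(U_c-a)\le\sum_{i=1}^3\int_0^{M_i}G^{\ell_i}dt+\frac{\lambda|a|^2}\varepsilon(M_1-M_3)-3\lambda|a|^2 .
\]
By \eqref{zero}, $\sum_i\int_0^1G^{\ell_i}dt=0$. Also $G^{\ell_i}(1)=G^\lambda(1)+\lambda-\ell_i$ and $\sum_i(M_i-1)=0$. Hence
\begin{equation}\label{sum}
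3Q(U_c-a)\le\sum_{i=1}^3\int_1^{M_i}\big(G^{\ell_i}-G^{\ell_i}(1)+B_i\big)\,dt-3\lambda|a|^2,
\end{equation}
where $B_1=-B_3=B$ and $B_2=0$, with $B=\lambda(\varepsilon+|a|^2/\varepsilon)\le2.163\lambda|a|$.

By \eqref{table}, $g_1\ge1.58\ell+4.6$ for $32\le\ell\le50$. So the values of $g_1$ at $\ell_1$ and $\ell_3$ satisfy
\[
g^-\ge\lambda(1.69-1.58\varepsilon),\qquad g^+\ge\lambda(1.69+1.58\varepsilon).
\]
In particular $B/g^+<1/3$. We estimate the three integrals in \eqref{sum} by the bounds on $g$ in Proposition \ref{maj}. The first is at most $B^2/(2g^-)$. The second is at most zero. The third is at most
\[
\max_{0\le x\le1}\Big(Bx-g^+\big(\tfrac12x^2-\tfrac{0.52}6x^3\big)\Big)\le1.07\,\frac{B^2}{2g^+}.
\]
Therefore
\[
3Q(U_c-a)\le\lambda|a|^2\left[\frac{2.163^2}2\Big(\frac1{1.69-1.58\varepsilon}+\frac{1.07}{1.69+1.58\varepsilon}\Big)-3\right].
\]
The sum in parentheses is convex in $\varepsilon$, and is less than $1.265$ at $\varepsilon=0$ and at $\varepsilon=0.2075$. So the square bracket is less than $-0.04$.
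\end{proof}

\section{\bf Harmonic quadratics}\label{quad}
P\'olya \cite{P} showed that among monic polynomials of a given degree, the set $\{|h|<1\}$ has the largest area when $h$ is a pure power. For quadratics, the next lemma gives an exact formula that also allows a term in $\bar z$.

\begin{lemma}\label{fresnel} Let $h_0=z^2-c\bar z-a$ and $v(\psi)=-\re\big(ae^{-i\psi}+\frac14c^2e^{-3i\psi}\big)$. For every continuous function $\Psi$ of compact support,
\[
\int_\CC\Psi(h_0)\,dm=\frac1{4\pi}\int_0^{2\pi}\!\!\int_\RR\Psi\big(e^{i\psi}(v(\psi)+ix)\big)\,dx\,d\psi .
\]
Consequently, if $|a|\ge0.36$ or $|c|\ge1.2$, then $\int_\Omega\min(|h_0|^2,1)\,dm>16/\lambda$.
\end{lemma}
\begin{proof}
In suitably translated and rotated coordinates, $\re(e^{-i\psi}h_0)$ equals $X^2-Y^2+v(\psi)$. So for $\varrho,\delta>0$, the Gaussian integral
\[
\int_\CC\exp\big(i\varrho\re(e^{-i\psi}h_0)-\delta|z|^2\big)\,dm
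\]
has modulus at most $1/\varrho$, and tends to $e^{i\varrho v(\psi)}/\varrho$ as $\delta\to0$. For smooth $\Psi$, Fourier inversion and dominated convergence give
\[
\int_\CC\Psi(h_0)\,dm=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^\infty\hat\Psi(\varrho e^{i\psi})e^{i\varrho v(\psi)}\,d\varrho\,d\psi .
\]
Since $v(\psi+\pi)=-v(\psi)$, we may extend the inner integral to $\RR$ and divide by two. One-dimensional Fourier inversion then gives the formula. The general case follows by approximation.

Take $\Psi(z)=(1-|z|^2)_+$, and write $\langle\cdot\rangle$ for the mean over $\psi$. Then
\[
\int_\Omega\min(|h_0|^2,1)\,dm\ge1-\tfrac23\big\langle(1-v^2)_+^{3/2}\big\rangle .
\]
The right side increases when $(a,c^2)$ is multiplied by a factor greater than one. So we may assume that the larger of $a_1=|a|$ and $a_3=|c|^2/4$ equals $0.36$. Then $|v|<1$, and $(1-v^2)^{3/2}\le1-\frac32v^2+\frac12v^4$. The right side is therefore at least
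\[
\tfrac13+\langle v^2\rangle-\tfrac13\langle v^4\rangle\ge\tfrac13+\tfrac12(a_1^2+a_3^2)-\tfrac18(a_1^4+a_3^4)-\tfrac12a_1^2a_3^2-\tfrac16a_1^3a_3>0.3959.
\]
Finally $16/\lambda\le16/40.47<0.3954$.
\end{proof}

Let $\mathcal R=\{(a,c)\in\CC^2:|a|\le0.3096,\ 0.7|c|\le1.032\}$, and put
\[
U=u-cW-a,\qquad h=0.86z^2-0.7c\bar z-a,\qquad V=U-h .
\]
The constants are chosen so that Lemma \ref{fresnel} applies to $h_0=h/0.86$ whenever $(a,c)$ is not in the interior of $\mathcal R$.

\begin{lemma}\label{diff} If $(a,c)\in\mathcal R$, then $-q^\lambda(V)\le\lambda\big(|h|^2-0.86^2\big)_+$ everywhere.
\end{lemma}
\begin{proof}
We have $|V|=|V_u-\xi V_w|$, where $V_u=\rho-0.86t$ and $V_w=w-0.7r$. Also
\[
e(V)\ge4|v_1|^2+4|v_2|^2+\tfrac{40}3|v_3|^2,
\]
where $v_1=P-1.72-\xi P_w$, $v_2=R-\xi L_w$ and $v_3=L-\xi L_w$.

\emph{The region $0<t\le9/4$.} Here we prove $q^\lambda(V)\ge0$. Let $\eta=\min(t^2,1)$, and write
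\[
4\eta v_1-4v_2-\tfrac{40}3v_3=E-\xi D,\qquad v_2-v_3=R-L,
\]
with $E=4\eta(P-1.72)-4R-\frac{40}3L$ and $D=4\eta P_w-\frac{52}3L_w>0$. These two linear functionals of $(v_1,v_2,v_3)$ are orthogonal with respect to the quadratic form above. Bessel's inequality gives
\[
e(V)\ge\tfrac3{64}|E-\xi D|^2+\tfrac{40}{13}(R-L)^2 .
\]
Put $x=V_w/D$, so that $V_u-\xi V_w=x(E-\xi D)+(V_u-xE)$. We will show that
\begin{equation}\label{near}
|x|\le0.0311,\qquad|V_u-xE|\le0.1(R-L).
\end{equation}
The Cauchy--Schwarz inequality then gives $|V|^2\le0.0239\,e(V)\le e(V)/\lambda$, as required.

For $t\le1$,
\[
x=\frac{0.86-0.8t+0.2t^2}{\frac{52}3(1.6-1.2t)+1.6t^3}\in[0.0289,0.0311].
\]
With errors less than $0.1$, $0.003$ and $0.002$ respectively,
\begin{align*}
E/t&=15.93-1.85\kappa-(8.27-1.09\kappa)t-(8.15-0.83\kappa)t^2\\&\qquad+(4.74-0.54\kappa)t^3-0.4t^4,\\
(V_u-0.03E)/t&=-0.037+0.020\kappa-(0.150-0.013\kappa)t+(0.347-0.037\kappa)t^2\\&\qquad-(0.149-0.018\kappa)t^3+0.013t^4,\\
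(R-L)/t&=1.195-0.139\kappa-(0.618-0.072\kappa)t+(0.057-0.011\kappa)t^2-0.006t^3 .
\end{align*}
Hence
\[
0\le E\le t(16.5-11t),\quad|V_u-0.03E|\le t(0.07-0.025t),\quad R-L\ge t(1.04-0.5t).
\]
These bounds give \eqref{near}.

For $1\le t\le9/4$,
\begin{gather*}
x=\frac{1-0.04y^4-0.7r}{\frac{22}3y^2+1.2y^6}\in[-0.018,0.0311],\\
E=4(A-1.72)+10by-\tfrac{16}3dy^2,\qquad R-L=\tfrac32by-3dy^2\ge0.52.
\end{gather*}
The function $V_u-xE$ is affine in $\kappa$ up to an error less than $0.002$. Its second derivative in $t$ has modulus less than $1/2$. To within $0.001$, its values are
\[
\begin{array}{c|rrrrrr}
t&1&1.25&1.5&1.75&2&2.25\\\hline
\kappa=0&0.024&0.025&0.021&0.008&-0.013&-0.045\\
\kappa=1&0.035&0.040&0.042&0.037&0.024&0.003
\end{array}
\]
Linear interpolation gives $|V_u-xE|\le0.052$, and \eqref{near} follows.

\emph{The region $t\ge9/4$}, that is, $y\le2/3$. Put $\delta_u=-V_u/(0.86t)$ and $\delta_w=-V_w/(0.7r)$. Explicitly,
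\[
\delta_u=1-\frac{\frac12A+by-dy^2}{0.86},\qquad\delta_w=1-\frac{y-0.04y^5}{0.7}.
\]
These polynomials satisfy
\begin{equation}\label{delta}
0<0.47\delta_w-0.02\le\delta_u\le0.66\delta_w<0.66 .
\end{equation}
Expanding the squares gives the identity
\[
|V|^2=\delta_u\delta_w|h+a|^2+(\delta_w-\delta_u)\,t\,\big(0.7^2|c|^2\delta_w-0.86^2t\delta_u\big).
\]
Since $|h+a|\le|h|+0.3096$ and $\delta_u\delta_w<0.86/1.1696$, we have
\[
\delta_u\delta_w\big(|h+a|^2-1.1696^2\big)\le\big(|h|^2-0.86^2\big)_+ .
\]
So it suffices to prove $\lambda N\le e(V)$, where
\[
N=1.368\,\delta_u\delta_w+(\delta_w-\delta_u)\,t\,(1.066\,\delta_w-0.7396\,t\delta_u).
\]

The function $N$ is convex in $\delta_u$, so we may replace $\delta_u$ by each of its two bounds in \eqref{delta}. This gives two explicit functions of $y$ alone. The one from the upper bound is at most $\delta_w^2(0.903+0.363t-0.165t^2)$, which is less than $0.02$. The one from the lower bound is less than $0.04$; its sample values at $y=\frac23,\,0.6,\,0.54,\,0.5,\,0.48$ are $0.006$, $0.025$, $0.039$, $0.022$, $-0.006$. When $y\le0.48$, we have $\delta_u/\delta_w\ge0.406$ and $t\ge4.34$, and both functions are negative.

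It remains to consider $0.48\le y\le2/3$. There
\[
|v_1+3v_3|\ge1.72-A+\tfrac32by-3dy^2-0.8|c|y^6\ge1.34,
\]
as one checks at the two endpoints, the middle expression being concave in $y$. Thus
\[
e(V)\ge\frac{1.34^2}{\frac14+\frac{27}{40}}>1.9>0.04\lambda.\qedhere
\]
\end{proof}

\section{\bf Proof of the isoperimetric inequality}\label{final}
\begin{proof}[Proof of Theorem \ref{main}]
Dilating $\Omega$ by a factor $\varrho$ multiplies $\omega_1$ by $\varrho^{-4}$, so we may assume $|\Omega|=\pi$. Suppose $\omega_1(\Omega)\ge\omega_1(\DD)$. We show that $\Omega$ is a disk.

For $0\le\chi\le1$ and $(z_0,a,c)\in\CC^3$, let
\[
U_\chi(z)=(h+\chi V)(z-z_0),\qquad\Phi_\chi(z_0,a,c)=\int_\Omega U_\chi\cdot(1,z,\bar z)\,dm\in\CC^3 .
\]
The map $\Phi$ is continuous in all its variables. By \eqref{key}, $Q(U_\chi)\ge0$ at every zero of $\Phi_\chi$. The estimates of Sections \ref{const} and \ref{quad} hold for every translate of $\Omega$, and so we suppress $z_0$ when applying them.

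Let $(a,c)\in\partial\mathcal R$. Since $Q$ is a quadratic form,
\[
Q(U_\chi)=\chi Q(U)+(1-\chi)\big(Q(h)-\chi Q(V)\big).
\]
Proposition \ref{aprop} gives $Q(U)<0$. We have $e(h)=16\cdot0.86^2$, so Lemmas \ref{diff} and \ref{fresnel} give
\[
Q(h)-\chi Q(V)\le0.86^2\int_\Omega\big(16-\lambda\min(|h_0|^2,1)\big)\,dm<0 .
\]
Thus $Q(U_\chi)<0$.

Next let $|z_0|\to\infty$, with $(a,c)\in\mathcal R$. Then $|U_\chi|\to\infty$ on $\Omega$, uniformly in $a,c,\chi$, while $e(U_\chi)$ stays bounded. So again $Q(U_\chi)<0$. Hence, for large $\varrho$, no $\Phi_\chi$ vanishes on the boundary of
\[
\mathcal B=\{|z_0|\le\varrho\}\times\mathcal R.
\]

At $\chi=0$ we have
\[
U_0=0.86z^2-1.72z_0z-0.7c\bar z+(0.86z_0^2+0.7c\bar z_0-a).
\]
The coefficients of $z,\bar z,1$ depend diffeomorphically on $(z_0,c,a)$, and the Gram matrix of $1,z,\bar z$ on $\Omega$ is invertible. So $\Phi_0$ is a diffeomorphism of $\CC^3$. At its zero, $Q(U_0)\ge0$, and so Lemma \ref{fresnel} places $(a,c)$ in the interior of $\mathcal R$. For large $\varrho$, the Brouwer degree of $\Phi_0$ on $\mathcal B$ is therefore $\pm1$.

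By homotopy invariance, $\Phi_1$ has a zero $(z_0,a,c)$ in $\mathcal B$. At that zero, $Q(U_1)\ge0$. The equality statement in Proposition \ref{aprop} shows that $\Omega$ agrees with $z_0+\DD$ up to a null set. Since $\Omega$ is a Lipschitz domain, it equals this disk.
\end{proof}

\section{\bf Further directions}
\subsection*{Other Poisson's ratios}
We have proved the inequality only for $1/4\le\sigma\le1/3$, although we expect it for all $0\le\sigma<1$. Lemma \ref{flow}, the formula in Lemma \ref{fresnel}, and the two arguments by rotation and by degree do not depend on $\sigma$. The function $W$ and the numerical constants are adapted to our interval, and would have to be changed outside it.

\subsection*{Negative Poisson's ratios}
Some restriction on $\sigma$ appears to be necessary. A formal second variation, which we do not claim as a proof, indicates that for $\sigma$ near $-0.35$ the perturbation $r<1+\varepsilon\cos3\theta$ raises the fundamental tone at fixed area. This would differ from the plate under tension, for which the ball is conjectured in \cite{C2} to be maximal at every admissible $\sigma$.

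\subsection*{Higher dimensions}
The question makes sense for plates in $\RR^d$. The separation of angular frequencies in Section \ref{const} and the formula in Lemma \ref{fresnel} are both special to the plane, and would need replacements.

\end{document}
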